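\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}
\title{A Short Proof That a Planar Graph\\ and Its Dual Fit on a Small Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the usual picture of a plane graph and its dual, every face holds its own
dual vertex and every edge is crossed by its own dual edge alone. Erten and
Kobourov proved that a 3-connected planar graph has such a picture on the
$(2n-2)\times(2n-2)$ grid, with all edges straight except for a single bend,
and that it can be found in linear time. Here $n$ counts the primal and dual
vertices together. We give a short, self-contained proof. It places each vertex
once, by one formula, and needs no shifting, no Schnyder woods and no theorem
on convex drawings. The drawing fits on the $(n-1)\times(n-1)$ grid.
\end{abstract}

\section{Introduction}

This paper is about drawing a planar graph together with its dual, using small
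integer coordinates. The \emph{dual} $G^*$ of a plane graph $G$ has a vertex
for each face of $G$, and for each edge of $G$ it has an edge joining the faces
on the two sides. A joint drawing should display both correspondences, and it
should do so with straight edges.

For a single planar graph there are two classical ways to reach a grid of
linear side length. De Fraysseix, Pach and Pollack~\cite{fpp} insert the
vertices in a canonical order and shift earlier vertices to make room.
Schnyder~\cite{schnyder} splits the edges into three trees, now called a
Schnyder wood, and obtains coordinates by counting in the regions they bound.
Convex drawings of 3-connected graphs were obtained in the first way by
Kant~\cite{kant} and by Chrobak and Kant~\cite{ck}, and in the second way by
Felsner~\cite{felsner}.

Joint drawings of a graph and its dual go back to Tutte~\cite{tutte}. Erten and
Kobourov~\cite{ek} reached the $(2n-2)\times(2n-2)$ grid by drawing the
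vertex-face incidence graph with strictly convex faces. They start from Kant's
ordering, run a shift algorithm, repair four kinds of degeneracy, and show that
later shifts do no harm. Zhang and He~\cite{zh} lowered the bound to
$(n-1)\times n$ (we quote their bound and have not examined their proof). Alam,
Brandenburg and Kobourov~\cite{abk} extended the shifting approach to
3-connected 1-planar graphs.

The shortest earlier route known to us uses a remark of B\'ar\'any and
Rote~\cite{br}: each inner face of Felsner's drawing is inscribed in a triangle
in a way that makes quadrilaterals strictly convex. This route rests on the
theory of Schnyder woods for 3-connected graphs. One must construct a wood,
show that it defines three regions at every vertex, show how the regions nest,
count their faces, and deduce that the drawing is planar with inscribed faces.

Our proof replaces this machinery with two elementary lemmas. The first finds
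something to remove from the boundary, and the second checks the formula that
puts it back. Apart from basic facts about plane graphs, the only result we use
is that a planar embedding can be computed in linear time~\cite{ht}. The
drawing has the following properties:
\begin{itemize}
\item All vertices are grid points.
\item One edge has one bend, at a grid point, and all other edges are straight.
\item Every face of $G$ contains its dual vertex.
\item Every edge of $G$ crosses its dual edge, and there are no other crossings.
\end{itemize}

Several ideas are borrowed. The reduction to convex quadrilaterals, with a bend
in the outer face, is from~\cite{ek}. Looking under a shortest chord is the
standard argument for canonical orderings~\cite{fpp}, and our two kinds of
removal are the vertices and chains of~\cite{kant}. Our weights are relatives
of the face counts in~\cite{schnyder,felsner} and of the edge stretches that
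Castelli Aleardi, Devillers and Fusy~\cite{cdf} sum along a dual forest. The
inscribed-face argument is from~\cite{felsner,br}. What we add is a weighted
boundary path that makes the whole verification local to the faces being put
back.

\section{Algorithm for Drawing a Graph and Its Dual}

Let $G$ be a 3-connected plane graph, and draw $G^*$ over it with curves in the
usual way. Join every dual vertex to all vertices on the boundary of its face.
The new edges form a plane graph $Q$ on all $n$ vertices. Each face of $Q$ is
bounded by a 4-cycle, and its two \emph{diagonals} are an edge of $G$ and the
dual of that edge. By Euler's formula $G$ has $n-2$ edges, so $Q$ has $n-3$
inner faces. Let $K=Q\cup G\cup G^*$. Two edges of $K$ cross only if they are
the diagonals of one face. From now on, ``face'' means a face of $Q$ unless we
say otherwise.

\medskip\noindent
{\bf Observation:} $K$ has no loops or parallel edges.

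\medskip
Indeed, $G$ is simple, and $Q$ is simple because the faces of $G$ are bounded
by cycles. A loop or a pair of parallel edges in $G^*$ would give an edge cut
of size at most two in $G$. We make no further use of 3-connectivity.

\begin{theorem}\label{main}
Let $G$ be a 3-connected planar graph, and let $n$ be the total number of
vertices of $G$ and $G^*$. A drawing of $G$ and $G^*$ with the four properties
listed above, and with all coordinates in $\{0,\dots,n-1\}$, can be computed in
$O(n)$ time. In particular, it fits on the $(2n-2)\times(2n-2)$ grid. The bent
edge can be any prescribed edge of $G$ or $G^*$.
\end{theorem}

\subsection{Overview of the Algorithm}

Let $(u,w)$ be the edge to be bent. Make the face that contains it the outer
face, with corners $u,v,w,w'$ in counterclockwise order. The algorithm has
three stages:
\begin{itemize}
\item Peel $Q$ down to the edge $(u,v)$, passing integer weights inwards.
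\item Put the vertices back in reverse order, at positions given by the weights.
\item Replace the edges of $Q$ with the diagonals of its faces.
\end{itemize}

\subsection{The Peeling Order}

For a path $P$ in $Q$ from $u$ to $v$, let $D$ be the closed disk bounded by
$P$ and the edge $(u,v)$. If $P$ is that edge, $D$ is just the edge. A
\emph{valley} is a subpath $(a,b,c)$ of $P$ such that $(a,c)$ is a diagonal of
a face outside $D$; its \emph{bottom} is $b$. A \emph{contour} is such a path
$P$, cut into consecutive subpaths called \emph{links}. Each link $L$ is a
single edge or a valley and has an integer weight $s(L)\ge1$. When we speak of
the valleys and bottoms of a contour, we mean those of its links. The first
contour is $(u,w',w,v)$. Its links are the edge $(u,w')$ and the valley
$(w',w,v)$, both of weight 1.

A \emph{chord} is an edge of $K$ that lies in $D$ and has both ends on $P$, but
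is not an edge of $P$. Note that diagonals can be chords. An inner vertex of
$P$ is \emph{free} if it is neither a bottom nor an end of a chord. An
\emph{ear} is a face in $D$ with three sides on $P$.

\begin{lemma}\label{peel}
Every contour other than the edge $(u,v)$ has a free vertex or an ear.
\end{lemma}

\begin{proof}
Write $P=(c_0,\dots,c_r)$. Since $D$ is a disk, two chords cross exactly when
their ends alternate along $P$. Among the chords crossed by no other chord,
which include $(u,v)$, choose $(c_i,c_j)$ with the smallest \emph{span}
$j-i>0$. As $K$ is simple, $j\ge i+2$.

Suppose that a chord $e$ has an end strictly between $c_i$ and $c_j$. It does
not cross $(c_i,c_j)$, so both its ends are among $c_i,\dots,c_j$ and its span
is smaller. Hence some chord $e'$ crosses $e$. One end of $e'$ lies strictly
between those of $e$, so the ends of $e'$ are also among $c_i,\dots,c_j$. Now
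$e$ and $e'$ are the diagonals of a face in $D$. Three sides of this face have
span less than $j-i$, and sides are never crossed. These three sides are
therefore not chords, so they are edges of $P$ and the face is an ear.

Suppose that there is no such chord $e$. Then $c_{i+1}$ is free unless it is a
bottom. If it is a bottom, then $c_i$ and $c_{i+2}$ are joined outside $D$, so
$j>i+2$ because $K$ is simple. In that case $c_{i+2}$, an end of a link, is
free. \qed
\end{proof}

A peeling step turns $P$ into a new contour $P'$. It replaces a subpath from a
vertex $p$ to a vertex $q$, called the \emph{cap}, with links $L_1,\dots,L_k$,
and so removes faces $F_1,\dots,F_k$ from $D$. The link $L_i$ runs from
$a_{i-1}$ to $a_i$, where $a_0=p$ and $a_k=q$. There are two kinds of step.

\medskip\noindent
$\bullet$ {\it Remove a Free Vertex $z$:} The cap is $(p,z,q)$. Let
$F_i=(a_{i-1},b_i,a_i,z)$ be the faces in $D$ around $z$, in order, and let
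$L_i=(a_{i-1},b_i,a_i)$. The vertices $a_i$ and $b_i$ are joined to $z$ by
different edges of $K$ in $D$, so they are distinct. Since $z$ has no chord,
only $p$ and $q$ among them lie on $P$. Thus $P'$ is a path, and each $L_i$ is
a valley of it.

\medskip\noindent
$\bullet$ {\it Remove an Ear $F_1$:} The cap is the path $(p,z_1,z_2,q)$ formed
by its three sides on $P$. Here $k=1$, and $L_1$ is the edge $(p,q)$. Neither
$z_1$ nor $z_2$ is a bottom, because $K$ is simple and the diagonals $(p,z_2)$
and $(z_1,q)$ lie in $D$.

\medskip
The weights are updated in the same way in both cases. If $p$ or $q$ is a
bottom, split its valley: the edge in the cap gets weight 0, and the other edge
becomes a link of $P'$ with the full weight of the valley. Every other edge of
the cap is a link of $P$ and already has a weight. Links that share no edge
with the cap are unchanged.

Let $\sigma$ be the total weight of the cap. For an inner vertex $z$ of the
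cap, let $\alpha_z$ be the weight from $p$ to $z$ and $\beta_z$ the weight from
$z$ to $q$, so that $\alpha_z+\beta_z=\sigma$. Give every $L_i$ weight 1, then
add $\alpha_z$ to $L_1$ and $\beta_z$ to $L_k$. For an ear this gives
$s(L_1)=\sigma+1$ with either choice of $z$. In all cases,
\begin{equation}\label{weights}
s(L_1)>\alpha_z,\qquad s(L_k)>\beta_z,\qquad s(L_1)+\dots+s(L_k)=\sigma+k.
\end{equation}
So the total weight of the contour grows by one for each face removed. By
Lemma~\ref{peel}, the peeling continues until only the edge $(u,v)$ is left,
and its weight is then $N=2+(n-3)=n-1$.

\subsection{The Placement of the Vertices}

Put $u$ at $(0,0)$ and $v$ at $(N,N)$. Undo the peeling steps in reverse order,
and give each inner vertex $z$ of the restored cap the coordinates
\begin{equation}\label{place}
x(z)=x(p)+\alpha_z,\qquad y(z)=y(q)-\beta_z .
\end{equation}
These coordinates are final. Fig.~\ref{fig}(c) shows an example.

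\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.6,font=\small]
\draw[dashed] (0,0)--(4,0)--(4,4)--cycle;
\draw[thick,fill=black!10] (1,0)--(3,0)--(4,2)--(2.4,2.4)--cycle;
\node[below] at (1,0) {$a_{i-1}$};
\node[below] at (3,0) {$b_i$};
\node[right] at (4,2) {$a_i$};
\node[above left] at (2.4,2.4) {$z$};
\node at (2,-1.3) {(a)};
\begin{scope}[xshift=6cm]
\draw[dashed] (0,0)--(4,0)--(4,4)--cycle;
\draw[thick,fill=black!10] (1.5,0)--(4,2)--(3,3)--(1.8,1.8)--cycle;
\node[below] at (1.5,0) {$p$};
\node[right] at (4,2) {$q$};
\node[above left] at (3,3) {$z_2$};
\node[above left] at (1.8,1.8) {$z_1$};
\node at (2,-1.3) {(b)};
\end{scope}
\begin{scope}[xshift=12.5cm,scale=.8]
\draw[black!15] (0,0) grid (7,7);
\draw[thick] (0,0)--(3,4)--(2,5)--(0,0)--(0,7)--(4,6)--(3,4) (2,5)--(4,6);
\draw[densely dashed] (7,7)--(2,3)--(3,5)--(7,7)--(1,6)--(2,3) (1,6)--(3,5);
\foreach \a/\b in {0/0,3/4,2/5,4/6} \fill (\a,\b) circle (.13);
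\foreach \a/\b in {7/7,2/3,3/5,1/6} \draw[fill=white] (\a,\b) circle (.13);
\node[left] at (0,0) {$u$};
\node[right] at (7,7) {$v$};
\node[left] at (0,7) {$t$};
\end{scope}
\node at (15.3,-1.3) {(c)};
\end{tikzpicture}
\caption{(a) A face at a free vertex and (b) an ear, each inscribed in its
triangle $T_i$. (c) The output for $K_4$ (solid) and its dual (dashed), where
$n=8$.}
\label{fig}
\end{figure}

\subsection{Proof of Correctness}

Call a polygonal path \emph{rising} if its edge vectors are nonzero and have no
negative coordinate. Such a path meets each line of slope $-1$ at most once. A
point is \emph{above} the path if it is reached from the path by moving a
positive distance in the direction $(-1,1)$.

\begin{lemma}\label{draw}
For every contour $P$ in the peeling, the straight-line drawing of the part of
$Q$ in $D$ satisfies the following.
\begin{enumerate}
\item If a link of weight $s$ runs from $a$ to $c$, then $x(c)-x(a)\ge s$ and
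$y(c)-y(a)\ge s$. If the link is a valley, its bottom lies on the lower or the
right side, but not at a corner, of the axis-parallel rectangle spanned by $a$
and $c$. In particular, $P$ is rising.
\item The drawing is planar, its inner faces are the faces in $D$, and they are
strictly convex. No part of it lies above $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts hold for the last contour, the edge $(u,v)$ of weight $N$. Consider
a step from $P$ to $P'$, and assume that they hold for $P'$.

Write $h=y-x$. By~\eqref{place}, every inner vertex $z$ of the cap lies on the
line $h=H$, where $H=y(q)-x(p)-\sigma$. Part 1 for $L_1,\dots,L_k$, together
with~\eqref{weights}, gives
\begin{align}
x(a_i)&\ge x(p)+s(L_1)>x(z) &&(0<i\le k),\label{ix}\\
y(a_i)&\le y(q)-s(L_k)<y(z) &&(0\le i<k),\label{iy}\\
h(a_i)&\le y(q)-x(p)-(\sigma+k)<H &&(0\le i\le k).\label{ih}
\end{align}
For~\eqref{ih} we used $x(a_i)\ge x(p)+\sum_{j\le i}s(L_j)$ and
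$y(a_i)\le y(q)-\sum_{j>i}s(L_j)$.

\medskip\noindent
{\it The Links.}\quad Only links that share an edge with the cap need checking.
The first edge $(p,z)$ of the cap has vector $(\alpha_z,\ \alpha_z+H-h(p))$,
and $H>h(p)$ by~\eqref{ih}. If this edge is a link, its weight is $\alpha_z$
and Part 1 holds for it. Otherwise $\alpha_z=0$, the edge points straight up,
and it completes a valley $(a,p,z)$. The edge $(a,p)$ is a link of $P'$ with
the weight of that valley, so Part 1 holds for the valley. The last edge
$(z,q)$ has vector $(\beta_z+H-h(q),\ \beta_z)$ and is handled symmetrically.
The middle edge of an ear's cap is a link of some weight $s\ge1$, and its
vector is $(s,s)$. This proves Part 1.

\medskip\noindent
{\it Strictly Convex Faces.}\quad Consider the triangle
\[
T_i=\{\,y\ge y(a_{i-1}),\quad x\le x(a_i),\quad h\le H\,\},
\]
shown in Fig.~\ref{fig}(a,b). By~\eqref{ih} and Part 1 for $L_i$, the vertex
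$a_{i-1}$ lies on its horizontal side and $a_i$ lies on its vertical side,
neither at a corner. If $L_i$ has a bottom, it lies between them on one of
these two sides, again not at a corner. By~\eqref{ix} and~\eqref{iy}, the inner
vertices of the cap lie on the third side, not at a corner; for an ear, $z_2$
is to the right of $z_1$. So the four corners of $F_i$ are distinct and follow
one another counterclockwise along the boundary of $T_i$, with at most two on
any side. Hence $F_i$ is strictly convex and lies to the left of $L_i$.

\medskip\noindent
{\it Planarity.}\quad If $k>1$, the faces $F_1,\dots,F_k$ occupy consecutive
angles counterclockwise around $z$. Apart from $z$ they lie in the half-plane
$h<H$, so they cannot wrap around $z$ and overlap. For every $k$, then, the
faces tile a simple polygon $R$ bounded by the cap and the path
$B=L_1\cdots L_k$. Both paths are rising, so $R$ is the region between them.
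Since $R$ lies to the left of $B$, the cap is the upper path. Thus
$R\setminus B$ lies above $P'$, where nothing has been drawn, and after adding
$R$ nothing lies above $P$. This proves Part 2. \qed
\end{proof}

\subsection{Grid Size}

Apply Lemma~\ref{draw} to the first contour. We obtain a planar drawing of $Q$
with integer coordinates, bounded by the edge $(u,v)$ and the rising path
$(u,w',w,v)$. It therefore lies in the square $[0,N]^2$. Draw the diagonals of
every inner face as segments. By strict convexity they stay inside that face
and cross each other.

\medskip\noindent
{\it The Outer Face.}\quad Draw $(w',v)$ as a segment, and draw $(u,w)$ with a
bend at the corner $t=(0,N)$ of the square. By Part 1 of Lemma~\ref{draw} we
have $x(w')>0$, so the triangle $(u,w',t)$ is counterclockwise. By the same
part, the points $w',w,v,t$ lie in counterclockwise order on the boundary of
the rectangle $[0,N]\times[y(w'),N]$, with at most two on any side. They
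therefore form a strictly convex quadrilateral. The triangle and the
quadrilateral lie on opposite sides of the segment $(w',t)$. As in the proof of
Lemma~\ref{draw}, they tile the region between the contour and the rising path
$(u,t,v)$, and this region is above the contour. Hence the segments $(t,w)$ and
$(w',v)$, which are the diagonals of the quadrilateral, cross each other and
nothing else. The segment $(u,t)$ crosses nothing.

We have drawn $Q$ with its original faces, and in every face the original two
diagonals, crossing once. On the sphere, this drawing of $K$ is therefore
homeomorphic to the one we started from. So every dual vertex lies in its face
of $G$, and the crossing pairs are exactly the primal-dual pairs. Erasing the
edges of $Q$ leaves the drawing required by Theorem~\ref{main}.

\section{Implementation}

It remains to bound the running time. We embed $G$ in linear time~\cite{ht} and
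build $K$, which has $4n-8$ edges, by walking around the faces of $G$.

During the peeling, keep $P$ and its weights in a doubly linked list. Flag the
vertices on $P$, the bottoms, and the faces in $D$. Store with each vertex its
number of chords, and with each face its number of sides on $P$. Whether an
edge of $K$ is a chord, an edge of $P$, or neither can be tested in constant
time. The answer changes only when an end of the edge joins $P$ or a face
containing the edge is removed. Each vertex joins $P$ once and each face is
removed at most once, so the counters are maintained by retesting each edge at
most four times.

Keep the free vertices and the ears in another doubly linked list, updated in
constant time whenever a flag or counter changes. The remaining work in a step
that removes $k$ faces takes $O(k)$ time, so the peeling takes $O(n)$ time. It
records $p,q,\alpha_z,\beta_z$ for each removed vertex $z$, and
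then~\eqref{place} costs one addition and one subtraction per vertex. This
completes the proof of Theorem~\ref{main}.

\section{Conclusion and Open Problems}

We have derived the theorem of Erten and Kobourov, on a grid of half the side
length, from one peeling lemma and one placement formula. The proof uses only
that the faces of $Q$ are 4-cycles and that $K$ is simple. It therefore applies
unchanged to every simple 2-connected plane graph whose dual is simple.

Two questions remain. We may remove any free vertex or ear at each step, and we
add a unit of weight for every face. Can a careful order avoid a constant
fraction of these units, and so give a grid of side $cn$ with $c<1$? Can
weighted contours also simplify the known constructions~\cite{br} of strictly
convex drawings with larger faces?

\end{document}
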